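\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathbf{A}}
\def\F{\mathbf{F}}
\def\jj{\mathbf{j}}
\def\G{\mathcal{G}_{\kappa,\sigma}}
\def\N{\mathcal{N}(\kappa)}
\def\Hup{\overline{H}_{C_3}(\kappa)}
\def\Hlow{\underline{H}_{C_3}(\kappa)}
\let\phi=\varphi
\let\epsilon=\varepsilon
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Diamagnetism in simply connected samples]{Diamagnetism and the Little--Parks effect\\ in simply connected samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
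We ask to what extent superconductivity can return in a planar sample without holes after an increasing uniform magnetic field has destroyed it. For every simply connected sample and every Ginzburg--Landau parameter $\kappa\geq1/2$, we prove that the upper and lower third critical fields differ by at most an absolute factor. They are equal in the regime of the Little--Parks experiment, where the sample is thin compared with the magnetic length. Both statements fail for annuli.

The main step is a comparison principle for the lowest magnetic Neumann eigenvalue, valid at all field strengths. In a simply connected domain this eigenvalue increases strictly when a field $\beta_1$ is replaced by any field $\beta_2\geq C\sup|\beta_1|$, where $C$ is an absolute constant. One cannot take $C=1$ for general fields. For uniform fields we prove exact monotonicity up to an explicit strength depending only on the inradius. Beyond that strength it remains open.
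\end{abstract}

\maketitle

\section{Introduction}

\subsection{Discussion}
In the experiment of Little and Parks~\cite{lipa}, the transition temperature of a thin hollow cylinder oscillates with the applied field. At a fixed temperature, superconductivity may therefore disappear and come back. Fournais and Persson Sundqvist~\cite{fope} proved that this happens in the Ginzburg--Landau model, both for a narrow annulus in a uniform field and for a disc in a suitable non-uniform field. Other examples involve thin rings of general shape~\cite{heka}, attractive Robin conditions~\cite{kasu} or electric potentials~\cite{er}.

These examples leave open what a uniform field does to a sample without holes. The spectral form of the question is whether the lowest Neumann eigenvalue $\lambda(B)$ increases with the field strength $B$. In a fixed smooth domain it does so for large $B$, and the critical field is then unique for large $\kappa$~\cite{fohe1,fohe2}. The thresholds depend on the domain. L\'ena and Sundqvist~\cite{lesu} recently proved monotonicity at all field strengths in the disc, confirming a conjecture from~\cite{hele}. They ask whether the same holds in every smooth, bounded, simply connected domain.

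We prove that the answer is affirmative up to an absolute factor in the field strength, and that no factor is needed as long as the domain is thin on the magnetic length scale. We do not settle the question of~\cite{lesu} in full. On the other hand, our comparison applies to non-uniform fields, for which a factor is unavoidable, and it carries over to the full Ginzburg--Landau functional.

Comparison theorems for different fields are known in the whole plane~\cite{loth,er,lrw}. For the Neumann problem there are geometric upper and lower bounds on $\lambda(B)$~\cite{ekp,clps}. The idea of replacing a magnetic field by an electric potential is also classical, see~\cite{avhesi,shen}. However, a bound which loses a constant factor in the \emph{energy} is of no use for our purpose, since $\lambda(B)$ may be almost constant over a long range of fields in a domain with narrow channels. We therefore need a comparison in which the coefficient of the Laplacian is kept equal to one.

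Throughout, $\Omega\subset\R^2$ is a bounded, simply connected domain with smooth boundary. We write
\[
d(x)=\dist(x,\R^2\setminus\Omega),\qquad r_\Omega=\max d .
\]
Smoothness is used only qualitatively. Constants called \emph{absolute} depend on nothing, and in particular not on $\Omega$.

\subsection{Ginzburg--Landau theory}
For $\psi\in H^1(\Omega)$ and $\A\in H^1(\Omega,\R^2)$ let
\begin{multline}\label{eq:GL}
\G(\psi,\A)=\int_\Omega |(-i\nabla+\kappa\sigma\A)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\,dx\\
+(\kappa\sigma)^2\int_\Omega|\curl\A-\beta|^2\,dx .
\end{multline}
The applied field has intensity $\sigma>0$ and profile $\beta\in L^\infty(\Omega)$. Minimizers exist, satisfy $|\psi|\leq1$, and solve
\begin{equation}\label{eq:EL}
(-i\nabla+\kappa\sigma\A)^2\psi=\kappa^2(1-|\psi|^2)\psi ,
\end{equation}
see~\cite{fohebook}. The normal state, with $\psi=0$ and $\curl\A=\beta$, has energy zero. The intensities at which superconductivity is energetically favorable form the open set
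\[
\N=\{\sigma>0\mid \min\G<0\}.
\]
The lower and upper third critical fields are
\[
\Hlow=\inf\bigl((0,\infty)\setminus\N\bigr),\qquad \Hup=\sup\N .
\]
The set $\N$ contains all small $\sigma$, so it is an interval precisely when these two fields agree.

\subsection{Bounds on oscillations in the third critical field}

\begin{thm}\label{thm:ratio}
There is an absolute constant $C$ such that, for every $\Omega$, every $\kappa\geq1/2$ and every profile with $\inf\beta>0$,
\[
\Hup\leq C\,\frac{\sup\beta}{\inf\beta}\,\Hlow .
\]
\end{thm}

If the sample is thin compared with the magnetic length $(\kappa\sigma)^{-1/2}$ when it first becomes normal, then it stays normal in all stronger fields.

\begin{thm}\label{thm:interval}
There is an absolute constant $c>0$ with the following property. If $\beta\equiv1$, $\kappa\geq1/2$ and
\begin{equation}\label{eq:LPregime}
\kappa\Hlow\,r_\Omega^2\leq c,
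\end{equation}
then $\N$ is the interval $(0,\Hlow)$.
\end{thm}

\begin{remark}
Condition~\eqref{eq:LPregime} does not restrict the area of $\Omega$, so the sample may carry any number of flux quanta. Both theorems fail when there is a hole, the field energy being integrated over the hole as well. For the annuli in the proof of~\cite[Theorem~1.1]{fope}, where $\kappa$ can be taken larger than $1/2$, the field $\Hlow$ stays bounded as the width tends to zero, while $\Hup$ tends to infinity.
\end{remark}

\subsection{Diamagnetism at all field strengths}
For a real $\beta\in L^\infty(\Omega)$, let $\lambda(\beta)$ be the lowest eigenvalue of the magnetic Neumann Laplacian with field $\beta$. It is defined in Section~\ref{sec:prel}. Our main spectral result is the following.

\begin{thm}\label{thm:compare}
There is an absolute constant $C\geq1$ such that, for every $\Omega$ and all $\beta_1,\beta_2\in L^\infty(\Omega)$ with $\inf\beta_2>0$,
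\[
\inf\beta_2\geq C\sup|\beta_1|\quad\Longrightarrow\quad\lambda(\beta_1)<\lambda(\beta_2).
\]
In particular, uniform fields satisfy $\lambda(B_1)<\lambda(B_2)$ whenever $B_2\geq CB_1>0$.
\end{thm}

\begin{remark}
The value $C=1$ is not admissible, even in the unit disc. Let $\beta$ be smooth, radial and equal to $1$ near the boundary, with $0.9\leq\beta\leq1$ and flux $\pi-2\pi\eta$, where $0<\eta<1/20$. By~\cite[Theorem~1.12]{fope}, the expansions of $\lambda(B\beta)$ and $\lambda(B)$ differ, up to $o(1)$, only in a non-negative oscillating term, whose phase is shifted by $\eta B$. For $\lambda(B)$ this term vanishes along a sequence $B_n$ with $B_{n+1}-B_n\to2$. Infinitely many $n$ satisfy $\dist(\eta B_n,\mathbb Z)\geq1/4$, and for large such $n$ we get $\lambda(B_n\beta)>\lambda(B_n)$.
\end{remark}

Theorem~\ref{thm:compare} is obtained by placing a non-magnetic operator between the two magnetic ones. For $B>0$ put
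\[
V_B(x)=\min\{B^2d(x)^2,B\},
\]
and let $\mu(B)$ be the lowest Neumann eigenvalue of $-\Delta+V_B/145$ in $\Omega$.

\begin{thm}\label{thm:sandwich}
There is an absolute constant $C\geq1$ such that, for all $B>0$ and $\beta\in L^\infty(\Omega)$:
\begin{enumerate}
\item[(i)] if $\beta\geq B$, then $\lambda(\beta)\geq\mu(B)$;
\item[(ii)] if $|\beta|\leq B/C$, then $\lambda(\beta)<\mu(B)$.
\end{enumerate}
\end{thm}

Taking $B=\inf\beta_2$ gives Theorem~\ref{thm:compare}.

\begin{remark}
The depth of a possible oscillation is bounded too. Since $V_{CB}\leq C^2V_B$, we have, for all $B'\geq B>0$,
\[
\lambda(B)<\mu(CB)\leq C^2\mu(B)\leq C^2\lambda(B').
\]
\end{remark}

Our last result concerns exact monotonicity. Let $w$ be the torsion function, defined by $-\Delta w=1$ in $\Omega$ and $w=0$ on $\partial\Omega$, and set
\[
B_*=\frac{3}{20\max w}.
\]
By~\eqref{eq:torsion} we have $B_*\geq0.09\,r_\Omega^{-2}$.

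\begin{thm}\label{thm:thin}
For $0<B\leq B_*$ the eigenvalue $\lambda(B)$ is simple, its eigenfunction has no zeros in $\overline\Omega$, and $\lambda'(B)>0$.
\end{thm}

\subsection{Organization of the paper}
Section~\ref{sec:prel} contains definitions and two identities for the current. Part~(i) of Theorem~\ref{thm:sandwich} is proved in Section~\ref{sec:lower}. In Section~\ref{sec:hardy} we prove a weighted Hardy inequality, which is the main place where the topology enters. We use it in Section~\ref{sec:upper} to prove part~(ii). Theorem~\ref{thm:thin} is proved in Section~\ref{sec:thin}, and Theorems~\ref{thm:ratio} and~\ref{thm:interval} in Section~\ref{sec:GL}. Three known facts from potential theory are recalled in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

\subsection{Definition of the operator}
We extend $\beta\in L^\infty(\Omega)$ by zero and use the potential
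\[
\F_\beta(x)=\frac1{2\pi}\int_{\R^2}\frac{(x-y)^\perp}{|x-y|^2}\,\beta(y)\,dy,\qquad x^\perp=(-x_2,x_1).
\]
It belongs to $H^1_{\mathrm{loc}}(\R^2,\R^2)$ and has curl $\beta$. If $\beta$ is supported in a disc of radius $R$, then $|\F_\beta|\leq R\|\beta\|_\infty$. We define
\[
\lambda(\beta)=\min\Bigl\{\int_\Omega|(-i\nabla+\F_\beta)\psi|^2\,dx\Bigm|\psi\in H^1(\Omega),\ \|\psi\|=1\Bigr\}.
\]
Here and below $\|\cdot\|$ is the norm of $L^2(\Omega)$, and integrals without a specified domain are over $\Omega$. Minimizers are called ground states, and they are bounded. As $\Omega$ is simply connected, any other potential with curl $\beta$ gives the same eigenvalue.

\subsection{The current}
Let $\A\in H^1(\Omega,\R^2)$ and $\psi\in H^1(\Omega)$. Write $\Pi=-i\nabla+\A$ and
\[
\jj=\re(\overline\psi\,\Pi\psi),\qquad\text{so that}\qquad \overline\psi\,\Pi\psi=\jj-i|\psi|\nabla|\psi| .
\]
With the convention that $\jj/|\psi|=0$ where $\psi=0$, we have almost everywhere
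\begin{equation}\label{eq:split}
|\Pi\psi|^2=\bigl|\nabla|\psi|\bigr|^2+\frac{|\jj|^2}{|\psi|^2},\qquad
\bigl|\im(\overline{\Pi_1\psi}\,\Pi_2\psi)\bigr|\leq\bigl|\nabla|\psi|\bigr|\,\frac{|\jj|}{|\psi|}.
\end{equation}
For smooth $\psi$ and $\A$, differentiation gives $\curl\jj=|\psi|^2\curl\A+2\im(\overline{\Pi_1\psi}\,\Pi_2\psi)$. This is the local form of the commutator identity used in~\cite{avhesi}. Hence, if $\phi$ is Lipschitz and vanishes on $\partial\Omega$,
\begin{equation}\label{eq:curl}
\int(j_1\partial_2\phi-j_2\partial_1\phi)\,dx
=\int\phi\Bigl(|\psi|^2\curl\A+2\im(\overline{\Pi_1\psi}\,\Pi_2\psi)\Bigr)dx .
\end{equation}
Since $H^1(\Omega)\subset L^4(\Omega)$, this extends by density to all $\psi$ and $\A$ in $H^1$.

\section{The lower bound}\label{sec:lower}

We show that for solutions of the equation, the second term of $|\Pi\psi|^2$ in~\eqref{eq:split} controls $V_B$ on its own. The function $b$ below will later be the induced field.

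\begin{prop}\label{prop:lower}
Let $B>0$. Suppose that $\curl\A\geq B-b$ with $b\in L^2(\Omega)$. Suppose also that $\psi\in H^1(\Omega)$ satisfies $|\psi|\leq1$ and solves $\Pi^2\psi=q\psi$ weakly in $\Omega$, where $q$ is real, bounded and at most $B$. Then
\begin{equation}\label{eq:lower}
\frac1{145}\int V_B|\psi|^2\,dx\leq\int\frac{|\jj|^2}{|\psi|^2}\,dx+\frac{\|b\|^2}{B}.
\end{equation}
\end{prop}

\begin{proof}
Let $\delta=\min\{d,B^{-1/2}\}$, so that $V_B=B^2\delta^2$ and $|\nabla\delta|\leq1$. Put
\[
X=\bigl\|\delta^2\nabla|\psi|\bigr\|,\qquad Y=\|\delta\psi\|,\qquad J=\bigl\|\jj/|\psi|\bigr\| .
\]
Testing the equation with $\delta^4\psi$ gives
\[
X^2\leq\int\delta^4|\Pi\psi|^2\,dx=\int q\delta^4|\psi|^2\,dx-4\int\delta^3|\psi|\,\nabla\delta\cdot\nabla|\psi|\,dx\leq Y^2+4XY .
\]
Thus $X\leq5Y$. We now use~\eqref{eq:curl} with $\phi=\delta^2$, together with~\eqref{eq:split}:
\[
BY^2\leq\int\delta^2|\psi|^2(\curl\A+|b|)\,dx\leq2YJ+2XJ+B^{-1/2}\|b\|Y .
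\]
Therefore $BY\leq12J+B^{-1/2}\|b\|$, and~\eqref{eq:lower} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}(i)]
Since $\mu(B)\leq B/145$, we may assume that $\lambda(\beta)\leq B$. Let $\psi$ be a ground state, scaled so that $|\psi|\leq1$. Proposition~\ref{prop:lower} with $b=0$ and~\eqref{eq:split} give
\[
\lambda(\beta)\|\psi\|^2\geq\int\bigl|\nabla|\psi|\bigr|^2+\frac{V_B}{145}|\psi|^2\,dx\geq\mu(B)\|\psi\|^2 .\qedhere
\]
\end{proof}

\section{A weighted Hardy inequality}\label{sec:hardy}

For the upper bound we will equip a positive eigenfunction $u$ with a phase. Near the boundary there is no uniform bound on $u$ in terms of its interior values, so the gauge has to be adapted to $u$. The next inequality will provide such a gauge by duality.

We fix absolute constants $R\geq2$ and $\omega>0$ such that
\begin{equation}\label{eq:omega}
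\frac4\pi\Bigl(\frac3{2R}\Bigr)^{1/2}\leq\frac1{16},\qquad\omega=\min\Bigl\{\frac1{R^2},\frac1{145}\Bigr\}.
\end{equation}
In this section $u\in C^2(\Omega)$ is any positive function satisfying
\begin{equation}\label{eq:ueq}
-u\leq\Delta u\leq\omega u,
\end{equation}
and $h\in C_0^\infty(\Omega)$ is real and extended by zero. We denote discs by $D(x,r)$. By Harnack's inequality there is an absolute constant $H$ such that
\begin{equation}\label{eq:harnack}
\sup_{D(x,1/2)}u\leq H\inf_{D(x,1/2)}u\qquad\text{if }d(x)\geq1 .
\end{equation}

\begin{prop}\label{prop:hardy}
For each $M\geq2$ there is a constant $K_M$, depending only on $M$, such that
\[
\int_{\{0<d\leq M\}}\frac{h^2}{d^2u^2}\,dx\leq K_M\int\frac{|\nabla h|^2}{u^2}\,dx .
\]
\end{prop}

We first treat a single disc at distance one from the boundary. The idea is that this disc is well connected to $\partial\Omega$ through the set where $u$ is not large.

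\begin{lemma}\label{lem:top}
Let $d(x)=1$, and let $p\in\partial\Omega$ satisfy $|x-p|=1$. Then, with an absolute constant $K$,
\[\int_{D(x,1/2)}h^2\,dy\leq Ku(x)^2\int_{\Omega\cap D(p,R)}\frac{|\nabla h|^2}{u^2}\,dy .
\]
\end{lemma}

\begin{proof}
We normalize $u(x)=1$ and write $D=D(x,1/2)$ and $U=\Omega\cap D(p,R)$. Let $\phi$ be the harmonic measure in $U$ of the set $\Omega\cap\partial D(p,R)$. By~\eqref{eq:beurling} and~\eqref{eq:omega}, $\phi\leq1/16$ on $D$. Define on $U$
\[
m(y)=2\phi(y)+\frac{u(y)}{8H}+\frac\omega4\bigl(R^2-|y-p|^2\bigr).
\]
Then $m\leq1/2$ on $D$. On the set $\{m<1\}$ we have $u<8H$, and hence $\Delta m\leq0$ by~\eqref{eq:ueq}. Put
\[
E^2=\int_{\{m<1\}}|\nabla h|^2\,dy\leq(8H)^2\int_U\frac{|\nabla h|^2}{u^2}\,dy .
\]

Let $t$ be the mean of $|h|$ over $D$, and let
\[
g=\bigl(\min\{|h|,t\}-tm\bigr)_+ .
\]
This function has compact support in $U$, because $h$ has compact support in $\Omega$ and $\phi\to1$ at the points of $\Omega\cap\partial D(p,R)$. Moreover $\{g>0\}\subset\{m<1\}$. Thus
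\[
\int_U|\nabla g|^2\,dy=\int_U\nabla g\cdot\nabla\min\{|h|,t\}\,dy+t\int_Ug\,\Delta m\,dy\leq E\,\|\nabla g\|_{L^2(U)} ,
\]
so $\|\nabla g\|_{L^2(U)}\leq E$. By the Friedrichs inequality in $D(p,R)$, the mean of $g$ over $D$ is at most an absolute constant times $E$.

On $D$ we also have $g\geq t/2-\bigl||h|-t\bigr|$. The Poincar\'e inequality bounds the norm of $|h|-t$ in $L^2(D)$ by an absolute constant times $E$. Hence the same kind of bound holds for $t$, and then for $\|h\|_{L^2(D)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hardy}]
We allow $K_M$ to change from line to line.

Suppose that $1\leq d(y)\leq M$. Let $p$ be a boundary point closest to $y$, and let $x$ be the point of the segment $[p,y]$ with $|x-p|=1$. Then $d(x)=1$, and $d\geq1$ on $[x,y]$. Let $S$ be the open $1/2$-neighborhood of $[x,y]$. Repeated use of~\eqref{eq:harnack} gives $\sup_Su\leq K_M\inf_Su$. Since $S$ is convex and has diameter at most $M$, the Poincar\'e inequality gives
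\[
\int_Sh^2\leq K_M\Bigl(\int_{D(x,1/2)}h^2+\int_S|\nabla h|^2\Bigr).
\]
With Lemma~\ref{lem:top} we obtain
\[
\int_{D(y,1/2)}\frac{h^2}{u^2}\leq K_M\int_{\Omega\cap D(y,M+R)}\frac{|\nabla h|^2}{u^2}.
\]
We sum over a maximal $1/2$-separated set of points $y$ in $\{1\leq d\leq M\}$. The overlap of the discs $D(y,M+R)$ is bounded in terms of $M$, so
\begin{equation}\label{eq:middle}
\int_{\{1\leq d\leq M\}}\frac{h^2}{u^2}\,dx\leq K_M\int\frac{|\nabla h|^2}{u^2}\,dx .
\end{equation}

Near the boundary we use the substitution behind the classical Moutard transformation. Let $\zeta=\min\{(2-d)_+,1\}$, $\phi=\zeta h/u$ and $\ell=\nabla u/u$. Then $\nabla(\zeta h)/u=\nabla\phi+\phi\ell$ and $\Div\ell=\Delta u/u-|\ell|^2$. An integration by parts gives
\[
\int\frac{|\nabla(\zeta h)|^2}{u^2}\,dx=\int|\nabla\phi|^2+\Bigl(2|\ell|^2-\frac{\Delta u}{u}\Bigr)\phi^2\,dx
\geq\Bigl(\frac1{16}-4\omega\Bigr)\int\frac{\phi^2}{d^2}\,dx .
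\]
Here we used~\eqref{eq:ancona}, \eqref{eq:ueq} and the fact that $d\leq2$ on the support of $\phi$. Since $4\omega\leq1/32$, it follows that
\[
\frac1{32}\int_{\{0<d\leq1\}}\frac{h^2}{d^2u^2}\,dx\leq2\int\frac{|\nabla h|^2}{u^2}\,dx+2\int_{\{1\leq d\leq2\}}\frac{h^2}{u^2}\,dx .
\]
Together with~\eqref{eq:middle} this finishes the proof.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:sandwich}(ii). After dilating $\Omega$ by $B^{1/2}$ we may assume that $B=1$. We write $V=V_1=\min\{d^2,1\}$.

Let $\nu$ be the lowest Neumann eigenvalue of $-\Delta+\omega V$, with $\omega$ from~\eqref{eq:omega}. Let $u$ be a corresponding eigenfunction which is positive on $\overline\Omega$. Then $0<\nu\leq\omega$ and $\nu\leq\mu(1)$, and $u$ satisfies~\eqref{eq:ueq}. It suffices to find an absolute constant $\epsilon\in(0,1]$ such that
\begin{equation}\label{eq:goal}
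|\beta|\leq\epsilon\quad\Longrightarrow\quad\lambda(\beta)<\nu .
\end{equation}

\subsection{The case $\nu\geq\omega/2$}
Choose smooth functions $\chi_k$ on $\R^2$, supported in discs $D_k$ of radius $\epsilon^{-1/2}$, with $\sum\chi_k^2=1$ and $\sum|\nabla\chi_k|^2\leq K\epsilon$, where $K$ is absolute. On $D_k$ we have $\F_\beta=\F_k+\nabla\theta_k$, where $\F_k$ is the potential of $\beta1_{D_k}$, and $|\F_k|^2\leq\epsilon$. The states $\psi_k=\chi_ke^{-i\theta_k}$ satisfy
\[
\sum_k\|(-i\nabla+\F_\beta)\psi_k\|^2\leq(K+1)\epsilon\sum_k\|\psi_k\|^2 .
\]
Hence $\lambda(\beta)\leq(K+1)\epsilon$, and~\eqref{eq:goal} holds for small $\epsilon$.

In the rest of the section we assume that $\nu<\omega/2$.

\subsection{Localization near the boundary}
For every real Lipschitz function $\chi$,
\begin{equation}\label{eq:ims}
\int|\nabla(\chi u)|^2+(\omega V-\nu)\chi^2u^2\,dx=\int|\nabla\chi|^2u^2\,dx .
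\end{equation}
Put
\[
I=\int_{\{0<d\leq2\}}Vu^2\,dx>0 .
\]
We first apply~\eqref{eq:ims} to the function $\min\{(d-1)_+,1\}$. On its support $\omega V-\nu\geq\omega/2$, so
\begin{equation}\label{eq:deep}
\int_{\{d\geq2\}}u^2\,dx\leq\frac{2I}{\omega},\qquad\int Vu^2\,dx\leq\frac{3I}{\omega}.
\end{equation}
Now let $L=2+3/\omega$. Let $\chi$ be equal to $1$ for $d\leq2$, equal to $0$ for $d\geq L$, and affine in $d$ in between. Then
\begin{equation}\label{eq:gain}
\int|\nabla\chi|^2u^2\,dx\leq\frac{\omega^2}{9}\cdot\frac{2I}{\omega}\leq\frac{\omega I}{4},\qquad
\int\omega V\chi^2u^2\,dx\geq\omega I .
\end{equation}

\subsection{Removing the interior flux}
The support of $\chi$ may have holes, which may carry arbitrarily large flux. As in the Aharonov--Bohm effect, only the flux modulo $2\pi$ matters. We spread this remainder along the rim of each hole.

Let $\mathcal Q$ be the family of closed unit squares with integer vertices that are contained in $\{d>L\}$. Let $P$ be their union, which may be empty, and let $P_1,\dots,P_N$ be the connected components of $P$. Every point outside $P$ lies in a square that meets $\{d\leq L\}$, so $d\leq L+2$ on $\Omega\setminus P$.

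Call a square of $P_i$ \emph{exposed} if it is the top square of $P_i$ in its column, or the rightmost square of $P_i$ in its row. An exposed square has a neighbor which is not in $\mathcal Q$, so $d\leq L+3$ on it. Let $n_i$ be the number of squares of $P_i$, and $e_i$ the number of exposed ones. The set $P_i$ occupies at most $e_i$ rows and at most $e_i$ columns. Hence $n_i\leq e_i^2$.

Write
\[
\int_{P_i}\beta\,dx=2\pi k_i+r_i,
\]
with $k_i\in\mathbb Z$ chosen so that $|r_i|$ is minimal. Then
\[
|r_i|\leq\min\{\pi,\epsilon n_i\}\leq(\pi\epsilon n_i)^{1/2}\leq(\pi\epsilon)^{1/2}e_i .
\]
Define $\tilde\beta$ to be $\beta$ on $\Omega\setminus P$, $r_i/e_i$ on the exposed squares of $P_i$, and $0$ on the rest of $P$. With $M=L+3$, we get
\begin{equation}\label{eq:betatilde}
|\tilde\beta|\leq(\pi\epsilon)^{1/2},\qquad\tilde\beta=0\ \text{ on }\{d>M\}.
\end{equation}

The field $\beta-\tilde\beta$ vanishes outside $P$ and has flux $2\pi k_i$ through $P_i$. A closed curve in $\R^2\setminus P$ has the same winding number around all points of $P_i$, so the circulation of $\F_\beta-\F_{\tilde\beta}$ along it belongs to $2\pi\mathbb Z$. Consequently there is a smooth function $g$ on $\R^2\setminus P$ such that
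\begin{equation}\label{eq:gauge}
|g|=1,\qquad(-i\nabla+\F_\beta-\F_{\tilde\beta})g=0 .
\end{equation}

\subsection{The trial state}
By~\eqref{eq:betatilde}, Proposition~\ref{prop:hardy}, the inequality $d^2\leq M^2V$ on $\{d\leq M\}$, and~\eqref{eq:deep}, all real $h\in C_0^\infty(\Omega)$ satisfy
\[
\Bigl|\int\tilde\beta h\,dx\Bigr|^2
\leq\pi\epsilon\int_{\{0<d\leq M\}}d^2u^2\,dx\int_{\{0<d\leq M\}}\frac{h^2}{d^2u^2}\,dx
\leq K'\epsilon I\int\frac{|\nabla h|^2}{u^2}\,dx .
\]
The constant $K'=3\pi M^2K_M/\omega$ is absolute. By the Riesz representation theorem there is a real vector field $\mathbf X$ with $\int\tilde\beta h\,dx=\int\mathbf X\cdot\nabla h\,dx$ for all such $h$, and $\int u^2|\mathbf X|^2\,dx\leq K'\epsilon I$. Thus $\mathbf v=(X_2,-X_1)$ belongs to $L^2(\Omega,\R^2)$ and satisfies
\begin{equation}\label{eq:v}
\curl\mathbf v=\tilde\beta,\qquad\int u^2|\mathbf v|^2\,dx\leq K'\epsilon I .
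\end{equation}
Since $\Omega$ is simply connected, $\F_{\tilde\beta}-\mathbf v=\nabla\theta$ for a real $\theta\in H^1(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}(ii)]
It remains to prove~\eqref{eq:goal} when $\nu<\omega/2$. The function $\chi$ vanishes near $P$, so
\[
\Psi=\chi u\,g\,e^{-i\theta}
\]
is a non-zero element of $H^1(\Omega)$. By~\eqref{eq:gauge},
\[
|(-i\nabla+\F_\beta)\Psi|^2=|\nabla(\chi u)|^2+\chi^2u^2|\mathbf v|^2 .
\]
Using~\eqref{eq:ims}, \eqref{eq:gain} and~\eqref{eq:v}, we find
\begin{align*}
\|(-i\nabla+\F_\beta)\Psi\|^2-\nu\|\Psi\|^2
&=\int|\nabla\chi|^2u^2+\chi^2u^2\bigl(|\mathbf v|^2-\omega V\bigr)\,dx\\
&\leq\Bigl(K'\epsilon-\frac{3\omega}{4}\Bigr)I .
\end{align*}
This is negative if $\epsilon\leq\omega/(2K')$. Hence~\eqref{eq:goal} holds with an absolute $\epsilon$, and we take $C=1/\epsilon$.
\end{proof}

\section{The case of thin samples}\label{sec:thin}

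\subsection{The stream function}
In this section the field is a constant $B\geq0$, and we use the potential $B\F$ with $\F=x^\perp/2$. Let $\psi_0$ be a normalized ground state. It is smooth on $\overline\Omega$. Its current $\jj_0$ is divergence free and tangent to the connected curve $\partial\Omega$, so
\[
\jj_0=(\partial_2f,-\partial_1f),\qquad f|_{\partial\Omega}=0,
\]
for a unique smooth function $f$. If $\psi_0$ has no zeros in $\overline\Omega$, we put
\[
\rho=|\psi_0|^2,\qquad s=\frac f\rho,\qquad\ell=\frac{\nabla\rho}{2\rho},\qquad\mathbf Y=\frac{\nabla f}{\rho}=\nabla s+2s\ell .
\]
The identity $\curl(\jj_0/\rho)=B$ and the real part of the eigenvalue equation become
\begin{equation}\label{eq:system}
\Div\mathbf Y=-B,\qquad\Div\ell=|\mathbf Y|^2-|\ell|^2-\lambda(B).
\end{equation}
By the first equation and the maximum principle, $f>0$ in $\Omega$ if $B>0$, and $f=0$ if $B=0$.

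We call $\psi_0$ \emph{admissible} if it has no zeros in $\overline\Omega$ and $s\leq1/3$.

\begin{lemma}\label{lem:rep}
Let $\psi_0$ be admissible. For $\mathbf a\in H^1(\Omega,\R^2)$ and $\psi\in H^1(\Omega)$, put $\phi=\psi/\psi_0$. Then
\begin{multline*}
\|(-i\nabla+B\F+\mathbf a)\psi\|^2-\lambda(B)\|\psi\|^2\\
\geq\frac13\int\rho\,|(-i\nabla+\mathbf a)\phi|^2\,dx+2\int s|\psi|^2\curl\mathbf a\,dx .
\end{multline*}
In particular, $\lambda(B)$ is simple.
\end{lemma}

\begin{proof}
Write $\Pi=-i\nabla+\mathbf a$. We expand the square and use the equation for $\psi_0$, tested with $|\phi|^2\psi_0$. The left-hand side then equals
\[
\int\rho|\Pi\phi|^2\,dx+2\int\jj_0\cdot\re(\overline\phi\,\Pi\phi)\,dx .
\]
By~\eqref{eq:curl}, with $f$ as test function, the last term is
\[
2\int f|\phi|^2\curl\mathbf a\,dx+4\int f\im(\overline{\Pi_1\phi}\,\Pi_2\phi)\,dx .
\]
The inequality follows since $4f|\im(\overline{\Pi_1\phi}\,\Pi_2\phi)|\leq2f|\Pi\phi|^2\leq\frac23\rho|\Pi\phi|^2$. Taking $\mathbf a=0$, we see that $\phi$ is constant whenever $\psi$ is a ground state.
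\end{proof}

\subsection{Two a priori estimates}

\begin{lemma}\label{lem:improve}
If $0\leq B\leq B_*$ and $\psi_0$ is admissible, then $s<1/3$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
We may assume that $B>0$, so that $0<s\leq1/3$ in $\Omega$. Taking the divergence of $\nabla s=\mathbf Y-2s\ell$ and using~\eqref{eq:system}, we get
\[
\Delta s=-B+2\lambda(B)s-2s|\nabla s|^2-2(1+4s^2)\nabla s\cdot\ell+2s(1-4s^2)|\ell|^2 .
\]
We drop the term with $\lambda(B)$ and minimize over the vector $\ell$. This gives
\[
\Delta s\geq-B-\frac{1+12s^2}{2s(1-4s^2)}|\nabla s|^2 .
\]
The coefficient of $|\nabla s|^2$ is $-\Phi''(s)/\Phi'(s)$, where
\[
\Phi(s)=\int_0^s\frac{t^{1/2}}{1-4t^2}\,dt .
\]
Hence $-\Delta\Phi(s)\leq B\Phi'(s)\leq B\Phi'(1/3)$. As $\Phi(s)=0$ on $\partial\Omega$, the maximum principle yields
\[
\Phi(s)\leq B\Phi'(1/3)\,w\leq\frac3{20}\Phi'(1/3).
\]
On the other hand, $(1-4t^2)^{-1}\geq1+4t^2+16t^4$ implies that
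\[
\frac{\Phi(1/3)}{\Phi'(1/3)}\geq\frac5{27}\Bigl(\frac23+\frac8{63}+\frac{32}{891}\Bigr)>\frac3{20}.
\]
Thus $\Phi(s)<\Phi(1/3)$.
\end{proof}

\begin{lemma}\label{lem:nozero}
There is a constant $c_\Omega>0$ such that every admissible ground state with $0\leq B\leq B_*$ satisfies $|\psi_0|\geq c_\Omega\int|\psi_0|\,dx$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
Let $y=(\rho/2-f)^{1/2}$, so that $\rho/6\leq y^2\leq\rho/2$. By~\eqref{eq:system},
\[
\nabla(y^2)=\rho(\ell-\mathbf Y),\qquad\Delta(y^2)=\rho|\ell-\mathbf Y|^2+(B-\lambda(B))\rho .
\]
Therefore
\[
2y\Delta y=\Bigl(\frac1\rho-\frac1{2y^2}\Bigr)|\nabla(y^2)|^2+(B-\lambda(B))\rho\leq6B_*y^2 .
\]
The outward normal derivative of $\rho$ vanishes, and that of $f$ is non-positive. So that of $y$ is non-negative. If $G$ denotes the Neumann resolvent $(-\Delta+3B_*+1)^{-1}$, the maximum principle gives $y\geq Gy$. The kernel of $G$ is bounded below by a positive constant, and the lemma follows.
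\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $T$ be the set of $B\in[0,B_*]$ for which there is an admissible ground state. Clearly $0\in T$.

The set $T$ is closed. Indeed, let $B_n\in T$ tend to $B$. By elliptic estimates, a subsequence of the admissible ground states converges in $C^1(\overline\Omega)$ to a ground state for $B$. The stream functions then converge uniformly. The limit has no zeros by Lemma~\ref{lem:nozero}, so it is admissible.

The set $T$ is also open in $[0,B_*]$. At a point of $T$ the eigenvalue is simple by Lemma~\ref{lem:rep}, so nearby the ground state can be chosen to depend continuously on $B$ in $C^1(\overline\Omega)$. By Lemma~\ref{lem:improve} it remains admissible.

Hence $T=[0,B_*]$. For $0<B\leq B_*$, the Feynman--Hellmann formula gives
\[
\lambda'(B)=2\int\F\cdot\jj_0\,dx=2\int f\,dx>0 .\qedhere
\]
\end{proof}

\section{Application to the Ginzburg--Landau functional}\label{sec:GL}

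We will use the standard implication
\begin{equation}\label{eq:easy}
\lambda(\kappa\sigma\beta)<\kappa^2\quad\Longrightarrow\quad\sigma\in\N .
\end{equation}
It follows by inserting $\A=\F_\beta$ and a small multiple of a ground state in~\eqref{eq:GL}.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $\sigma\in\N$ and $B=\kappa\sigma\inf\beta$. We claim that
\begin{equation}\label{eq:claim}
\mu(B)<\kappa^2 .
\end{equation}
If $B<\max\{1,\kappa^2\}$, this follows from $\mu(B)\leq B/145$ and $\kappa\geq1/2$.

Otherwise, let $(\psi,\A)$ be a minimizer and put $b=\kappa\sigma(\beta-\curl\A)$. Then $\curl(\kappa\sigma\A)\geq B-b$ and $\kappa^2(1-|\psi|^2)\leq B$. By~\eqref{eq:EL}, Proposition~\ref{prop:lower} applies with the potential $\kappa\sigma\A$. Since $B\geq1$, the last term of~\eqref{eq:lower} is at most the field energy $\|b\|^2$. Together with~\eqref{eq:split} this gives
\[
0>\G(\psi,\A)\geq\int\bigl|\nabla|\psi|\bigr|^2+\Bigl(\frac{V_B}{145}-\kappa^2\Bigr)|\psi|^2\,dx\geq(\mu(B)-\kappa^2)\|\psi\|^2,
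\]
which proves~\eqref{eq:claim}.

Let $C$ be the constant of Theorem~\ref{thm:sandwich}, and let $0<\sigma'\leq\sigma\inf\beta/(C\sup\beta)$. Then $\lambda(\kappa\sigma'\beta)<\mu(B)<\kappa^2$, so $\sigma'\in\N$ by~\eqref{eq:easy}. Hence $\Hlow\geq\sigma\inf\beta/(C\sup\beta)$. We conclude by taking the supremum over $\sigma\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Take $c=0.09/C$, with $C$ from Theorem~\ref{thm:ratio}, and write $\sigma_0=\Hlow$. By that theorem and~\eqref{eq:LPregime}, every $\sigma\in\N$ satisfies
\[
\kappa\sigma\leq C\kappa\sigma_0\leq0.09\,r_\Omega^{-2}\leq B_* .
\]
It is therefore enough to show that $\sigma\notin\N$ when $\sigma\geq\sigma_0$ and $B=\kappa\sigma\leq B_*$.

Since $\N$ is open, $\sigma_0\notin\N$. So $\lambda(\kappa\sigma_0)\geq\kappa^2$ by~\eqref{eq:easy}, and Theorem~\ref{thm:thin} gives $\lambda(B)\geq\kappa^2$. By the proof of Theorem~\ref{thm:thin}, there is an admissible ground state for the field $B$. For an arbitrary pair $(\psi,\A)$, we apply Lemma~\ref{lem:rep} with $\mathbf a=B(\A-\F)$ and write $b=\curl\mathbf a$. This yields
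\[
\G(\psi,\A)\geq(\lambda(B)-\kappa^2)\|\psi\|^2+\int\bigl(b+s|\psi|^2\bigr)^2+\Bigl(\frac{\kappa^2}{2}-s^2\Bigr)|\psi|^4\,dx .
\]
The right-hand side is non-negative, because $s^2\leq1/9$ and $\kappa^2/2\geq1/8$. Hence $\sigma\notin\N$.
\end{proof}

\appendix

\section{Simply connected planar domains}\label{sec:app}

The following known estimates hold for every bounded, simply connected domain $\Omega\subset\R^2$.

Let $p\in\partial\Omega$ and $R>0$, and let $\phi$ be the harmonic measure of $\Omega\cap\partial D(p,R)$ in $\Omega\cap D(p,R)$. Beurling's projection theorem~\cite[Chapter~III]{gama} gives
\begin{equation}\label{eq:beurling}
\phi(y)\leq\frac4\pi\Bigl(\frac{|y-p|}{R}\Bigr)^{1/2}.
\end{equation}

Ancona's Hardy inequality~\cite{an} states that
\begin{equation}\label{eq:ancona}
\int|\nabla\phi|^2\,dx\geq\frac1{16}\int\frac{\phi^2}{d^2}\,dx,\qquad\phi\in H^1_0(\Omega).
\end{equation}

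Finally, $2w(x)$ is the expected exit time from $\Omega$ of Brownian motion started at $x$. Ba\~nuelos and Carroll~\cite{baca} proved that this time is at most $3.228\,r_\Omega^2$, so
\begin{equation}\label{eq:torsion}
\max w\leq1.62\,r_\Omega^2 .
\end{equation}

\end{document}
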